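\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cc}{cc}

\title{A Short Proof of the Optimal Space Bounds for\\ Spanning Forests in Bounded-Deletion Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the optimal one-pass space bound for computing a spanning forest of an $n$-vertex graph from a stream with at most $k$ deletions. The bound is due to Cheung, Hsiang, Huang, Lin, and Tsai and, independently, to Chao, Cen, Ma, and Wang. For $1\le k\le n^2$ and failure probability $n^{-c}\le\delta\le1/3$, it equals $\Theta_c(n\log n\cdot t\log(1+k/t))$ bits, where $t=\ln(k/\delta)$.

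Our lower bound needs no direct-product theorem and no information complexity. It hides one adaptive query among random decoys and computes a variance. As a special case, it reproves the $\Omega(n\log^3n)$ turnstile bound of Nelson and Yu. Our upper bound uses only greedy forests, pairwise independent sampling, and polynomial fingerprints.
\end{abstract}

\section{Introduction}

The memory needed to find a spanning forest in a graph stream depends on whether edges can disappear. With insertions alone, the greedy algorithm uses $O(n\log n)$ bits. With unrestricted deletions, the sketch of Ahn, Guha, and McGregor~\cite{AGM12} uses $O(n\log^3n)$ bits, which Nelson and Yu~\cite{NY19} proved optimal. A budget on the number of deletions interpolates between these settings. Khanna, Konrad, and Dark~\cite{KKD25}, among others, have studied graph problems under such a budget.

\begin{definition}[Bounded-deletion model]
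A \emph{stream} starts from the edgeless graph on $n$ vertices, and each update inserts an absent edge or deletes a present one. Deleted edges may return. A \emph{$k$-deletion stream} is one in which at most $k$ updates are deletions.
\end{definition}

Cheung, Hsiang, Huang, Lin, and Tsai~\cite{CHHLT26} found the exact dependence of the space on $k$. We give a new proof of their main theorem.

\begin{theorem}[\cite{CHHLT26}]\label{thm:main}
For $n\ge2$ and $1\le k\le n^2$, the number of bits that a randomized one-pass algorithm needs in order to output a spanning forest of a $k$-deletion stream with failure probability at most $\delta$ is
\begin{enumerate}
\item $\Theta_\delta\bigl(n\log n\log^2(1+k)\bigr)$, if $\delta\in(0,1/3]$ is fixed;
\item $\Theta_c\Bigl(n\log n\,\log(k/\delta)\,\log\bigl(1+\frac{k}{\log(k/\delta)}\bigr)\Bigr)$, if $c>0$ is fixed and $n^{-c}\le\delta\le1/3$.
\end{enumerate}
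The lower bounds remain true under the promise that the final graph is connected.
\end{theorem}

Most of the work in~\cite{CHHLT26} goes into the lower bound. Following~\cite{NY19}, it uses a direct-product argument based on~\cite{BRWY13} to extract a ``lossy'' protocol for the subset universal relation. It then extends the encoding argument of Kapralov et al.~\cite{KNPWWY17} to lossy protocols and perturbed input distributions.

Chao, Cen, Ma, and Wang~\cite{CCMW26} independently obtained these bounds within a broader characterization, which covers arbitrarily small $\delta$ and a weaker promise on deletions, with polynomial-time algorithms. Their tools include syndrome codes, compressed connectivity certificates, a source encoding for the universal relation, and the theorem of~\cite{NY19} itself.

Our aim is only Theorem~\ref{thm:main}. The proof invokes no earlier result on streaming or communication. Table~\ref{tab:compare} lists the steps it replaces.

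\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.25\linewidth}p{0.39\linewidth}p{0.29\linewidth}@{}}
\toprule
Task & In \cite{CHHLT26} & Here\\
\midrule
Cross a large cut & Minimum spanning forests under min-wise independent permutations & Greedy forest of a sample\\
Recover a sparse cut & Singleton decoder, Vandermonde sketch, and fingerprints & Fingerprints alone\\
\midrule
Use simultaneous success on many vertices & \textsf{INDEX} lifting and a direct-product lemma for lossy protocols & A variance bound (Lemma~\ref{lem:hide})\\
Turn recovered edges into a space bound & Encoding argument that tolerates lossiness and KL perturbations & A sum over memory states (Lemma~\ref{lem:game})\\
\bottomrule
\end{tabular}
\caption{The steps of the original proof and their replacements.}
\label{tab:compare}
\end{table}

\subsection{Technical Overview}

\paragraph*{The Algorithm.}
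We keep the plan of~\cite{CHHLT26}. When $k$ is very small, we store $k+1$ edge-disjoint forests, as in~\cite{NI92}. Otherwise we start from a forest that is at most $k$ edges short and run $O(\log(k/\delta))$ contraction rounds in the manner of~\cite{AGM12}. One shared sketch handles the smallest cuts, and subsampled sketches handle cuts of size up to $2k$.

The main change concerns larger cuts. With constant probability, a sample taken at rate $\Theta(1/k)$ meets such a cut and avoids every edge that is ever deleted. The sampled stream is then insertion-only, so its greedy forest crosses the cut. Sampling to avoid faults is familiar from fault-tolerant spanners~\cite{DK11}. Here it lets one hash function and one calculation serve both ranges of cut sizes.

\paragraph*{The Lower Bound.}
As in~\cite{NY19}, we encode random data in the neighborhoods of $n/2$ vertices, which we call rows. A player who holds the memory state can delete the edges of a row that she already knows and read a new one from the output tree. Each success is worth $\Omega(\log n)$ bits. However, her later queries depend on the algorithm's coins, so the error guarantee does not apply to them.

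Kapralov et al.~\cite{KNPWWY17} limit this dependence by revealing random edges between queries. This permits about $\lambda\log(1+a/\lambda)$ queries in a row of degree $a$, each at most $e^{2\lambda}$ times as likely as under uniform sampling (Lemma~\ref{lem:spread}, a version of~\cite[Claim~3]{NY19}). By itself, this requires $\delta e^{2\lambda}$ to be small, so $\lambda$ is constant when $\delta$ is. The direct-product step in~\cite{NY19,CHHLT26} serves to remove this obstacle.

We instead reveal $m-1$ random \emph{decoy} rows at the start, and add fresh random deletions in these rows to every query. The algorithm sees deletions in $m$ rows and is not told which row is the adaptive one. The likelihood ratio of the whole query is therefore an average of $m$ independent terms, and its variance is at most $e^{2\lambda}/m$. It now suffices that $\delta e^{2\lambda}/m$ be small. The same decoys serve all other rows, so they cost almost nothing. The variance calculation itself is known: it is the classical second-moment form of the convex-split lemma~\cite{ADJ14,Gour25}. Our contribution is to use it in place of the direct-product step.

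\section{Preliminaries}

\paragraph*{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\log$ has base two. Throughout, $k\ge1$, $0<\delta\le1/3$, and
\[
 t=\ln(k/\delta)>1,\qquad \Phi(k,\delta)=t\ln(1+k/t).
\]
The second part of Theorem~\ref{thm:main} says that the optimal space is $\Theta_c(n\log n\cdot\Phi(k,\delta))$. In lower bounds we take $n$ sufficiently large, since bounded $n$ affects only the constants.

\paragraph*{Graph Streams.}
We identify the possible edges with the integers in $[N]$, where $N=\binom n2$. The final graph is $G$, and $\partial C$ is the set of edges of $G$ with exactly one endpoint in the vertex set $C$. We write $\cc(\cdot)$ for the number of connected components. Thus a forest $F\subseteq G$ is a spanning forest exactly when $\cc(F)=\cc(G)$.

An algorithm is given $n$, $k$, and $\delta$. It must fail with probability at most $\delta$ on each $k$-deletion stream that is fixed independently of its coins. As in~\cite{CHHLT26}, the space includes random seeds and all working memory, and running time is not restricted.

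\section{Randomized Upper Bound}

\begin{theorem}\label{thm:upper}
For $k\le n^2$ and $\delta\ge n^{-c}$, a spanning forest of a $k$-deletion stream can be computed in one pass with failure probability at most $\delta$, using $O_c(n\log n\cdot\Phi(k,\delta))$ bits.
\end{theorem}

Suppose first that $k\le t$, so that $\Phi(k,\delta)\ge k\ln2$. Keep $k+1$ forests. Put an inserted edge into the first forest in which it closes no cycle, and discard it if there is none. Remove a stored edge when it is deleted. If an edge of $G$ is not stored at the end, then at its last insertion its endpoints were joined by $k+1$ edge-disjoint stored paths, and one of these escapes all deletions. So any spanning forest of the stored edges is a correct answer. The space is $O(nk\log n)$, as required.

For the rest of this section, assume $k>t$.

\subsection{Greedy Forests and Sketches}

The \emph{greedy forest} of a stream is maintained by the rule above with a single forest.

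\begin{lemma}\label{lem:greedy}
The greedy forest $F$ satisfies $F\subseteq G$, and $\cc(F)-\cc(G)$ is at most the number of deletions.
\end{lemma}
\begin{proof}
Follow $F$ and the current graph through the stream. Containment is clearly preserved. A discarded insertion changes neither component count. A stored insertion lowers the forest's count by one and the graph's count by at most one. A deletion raises the forest's count by at most one and does not lower the graph's count.
\end{proof}

Let $p\ge3N^2$ be a prime, and let $z_1,z_2,\dots$ be independent uniform elements of $\mathbb F_p$. For $x\in\{-1,0,1\}^N$, put $f_x(z)=\sum_ex_ez^e\in\mathbb F_p[z]$. The \emph{$d$-sketch} of $x$ is $(f_x(z_1),\dots,f_x(z_d))$, which is linear in $x$. Call $x$ \emph{$d$-sparse} if it has at most $d$ nonzero entries.

\begin{lemma}\label{lem:sketch}
There is a decoder with $O(d\log p)$ bits of workspace that, given the $d$-sketch of a fixed $x$, returns $x$ if $x$ is $d$-sparse and rejects otherwise, except with probability at most $3N^2/p$.
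\end{lemma}
\begin{proof}
Try the at most $(2N+1)^d$ vectors $y\in\{-1,0,1\}^N$ that are $d$-sparse. Return the first with the given sketch, and reject if there is none. For $y\ne x$, the polynomial $f_x-f_y$ is nonzero and has at most $N$ roots. Hence some $y\ne x$ matches with probability at most $(2N+1)^d(N/p)^d\le3N^2/p$.
\end{proof}

For $U\subseteq[N]$ and a vertex $v$, define $x^v\in\{-1,0,1\}^N$ as follows. On an edge $vw$ of $G$ that lies in $U$, it is $1$ if $v<w$ and $-1$ if $v>w$. Elsewhere it is zero. Edges inside a vertex set $C$ cancel in $\sum_{v\in C}x^v$, so this sum lies in $\{-1,0,1\}^N$ and has support $\partial C\cap U$.

The \emph{$(U,d)$-summary} consists of the $d$-sketches of all the vectors $x^v$ and the greedy forest of the stream restricted to $U$. Given a membership test for $U$, it can be maintained in $O(nd\log p)$ bits. To \emph{query} it with $C$, add the sketches of the vertices of $C$ and decode the sum. If the result is a nonzero vector, return the first edge of its support. Otherwise, return the first edge of the forest that leaves $C$, if there is one.

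Let $Z$ be the set of edges that are ever deleted, so $|Z|\le k$. If the decoder is correct, a query can return only an edge of $\partial C$, and it does return one whenever
\begin{equation}\label{eq:success}
 1\le|\partial C\cap U|\le d
 \qquad\text{or}\qquad
 \bigl(\partial C\cap U\ne\emptyset\ \text{ and }\ Z\cap U=\emptyset\bigr).
\end{equation}
In the second case the restricted stream has no deletions, so its greedy forest is spanning by Lemma~\ref{lem:greedy}.

\subsection{The Algorithm}

Set $b=\lceil t\rceil\le k$ and $R=\lceil32\ln(2k/\delta)\rceil$. Let $p$ be the least prime that is at least $24nRkN^2/\delta$. Bertrand's postulate gives $\log p=O_c(\log n)$. Let $\mathcal T$ be the set of powers of two in the interval $(p/(8k),\,p/(2b)]$, so that $|\mathcal T|\le3+\log(k/b)$.

For each $r\in[R]$, draw independent uniform $\beta_r,\beta_r'\in\mathbb F_p$, independently of $z_1,\dots,z_b$, and put
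\[
 U_{r,\tau}=\{e\in[N]:(\beta_re+\beta_r')\bmod p<\tau\}\qquad(\tau\in\mathcal T).
\]
Each edge lies in $U_{r,\tau}$ with probability $\tau/p$. These events are pairwise independent, because an affine map is determined by its values at two points.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Spanning forest algorithm}
\begin{enumerate}
\item During the stream, maintain the $([N],b)$-summary and all the $(U_{r,\tau},1)$-summaries.
\item Let $F$ be a copy of the greedy forest of the whole stream.
\item For $r=1,\dots,R$:
\begin{enumerate}
\item With each component of $F$, query the $([N],b)$-summary and the $(U_{r,\tau},1)$-summaries for all $\tau\in\mathcal T$.
\item Add the returned edges to $F$ one at a time, skipping any that would close a cycle.
\end{enumerate}
\item Output $F$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:recover}
Fix $r$ and a set $C$ with $\partial C\ne\emptyset$. With probability at least $1/16$ over $(\beta_r,\beta_r')$, some summary used in round $r$ satisfies~\eqref{eq:success}.
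\end{lemma}
\begin{proof}
If $|\partial C|\le b$, the $([N],b)$-summary always does. If $b<|\partial C|\le2k$, let $A=T=\partial C$. If $|\partial C|>2k$, let $A$ consist of $k$ edges of $\partial C\setminus Z$, and let $T=A\cup Z$. In both of the latter cases, $b\le|T|\le2k$ and $|A|\ge|T|/2$. Moreover, \eqref{eq:success} holds with $d=1$ as soon as $U\cap T=\{e\}$ for some $e\in A$.

Choose $\tau\in\mathcal T$ so that $\theta=\tau/p$ satisfies $1/4<\theta|T|\le1/2$. For each $e\in A$, pairwise independence gives
\[
 \Pr[U_{r,\tau}\cap T=\{e\}]\ge\theta-|T|\theta^2\ge\theta/2.
\]
These events are disjoint, so their union has probability at least $\theta|T|/4>1/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
First consider the \emph{ideal run}, in which the decoder is always correct. There $F\subseteq G$ throughout. Let $\Delta=\cc(F)-\cc(G)$, which is initially at most $k$ by Lemma~\ref{lem:greedy}. At the start of round $r$, at least $\Delta$ components of $F$ have a nonempty cut, and $F$ is independent of $(\beta_r,\beta_r')$. By Lemma~\ref{lem:recover}, at least $\Delta/16$ components receive an edge in expectation. If $j$ components receive an edge, each of them merges with another component, so $\Delta$ falls by at least $j/2$. Hence, after $R$ rounds,
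\[
 \Pr[\Delta>0]\le\E\Delta\le k(1-1/32)^R\le\delta/2.
\]

The ideal run decodes at most $nR(|\mathcal T|+1)\le4nRk$ vectors, and these do not depend on $z_1,\dots,z_b$. By Lemma~\ref{lem:sketch}, the real decoder is correct on all of them except with probability $4nRk\cdot3N^2/p\le\delta/2$. When it is, the real and ideal runs agree step by step. The failure probability is therefore at most $\delta$.

The summaries take $O(n(b+R|\mathcal T|)\log p)$ bits, which also covers the seeds and the workspace. Since $b,R=O(t)$ and $k>t$, this is $O_c(n\log n\cdot\Phi(k,\delta))$.
\end{proof}

\section{Randomized Lower Bound}

Fix an algorithm that uses $B$ bits and fails with probability at most $\delta$ on every $k$-deletion stream whose final graph is connected. We turn it into a strategy for a guessing game.

\subsection{Reduction from a Guessing Game}

Let $X$ be a $u\times a$ matrix of independent uniform entries from $[q]$, all initially covered. A player has coins independent of $X$ and receives $B$ bits of advice, which may depend on $X$ and on the coins. She uncovers entries one at a time, in an adaptive order. On exactly $g$ occasions, she guesses the entry that she is about to uncover.

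\begin{lemma}\label{lem:game}
The number $Y$ of correct guesses satisfies $\E Y\cdot\log q\le B+g$.
\end{lemma}
\begin{proof}
Let $Y_\sigma$ be the number of correct guesses when the advice is replaced by a fixed string $\sigma$. Each guess is then correct with probability $1/q$ given the past, so $\E q^{Y_\sigma}=(2-1/q)^g\le2^g$. By Jensen's inequality,
\[
 q^{\E Y}\le\E q^Y\le\sum_{\sigma\in\{0,1\}^B}\E q^{Y_\sigma}\le2^{B+g}.\qedhere
\]
\end{proof}

The reduction uses positive integers $u,a,q,m$ and a real $\lambda>0$, chosen in Section~\ref{sec:params}, such that
\begin{equation}\label{eq:params}
 m\le u,\qquad u+aq\le n,\qquad m(a-1)\le k,\qquad 36\,\delta e^{2\lambda}\le m.
\end{equation}

\paragraph*{The graph.}
Identify $u$ vertices with the rows of $X$. Join the other $n-u$ vertices by a fixed path, and label $aq$ of them by the pairs in $[a]\times[q]$. Join each row $v$ to the vertices $(i,X_{v,i})$ for $i\in[a]$. Insert all these edges in lexicographic order. The advice is the resulting memory state. We write $\rho$ for the pair of independent random tapes that the algorithm uses during and after these insertions, and we include $\rho$ in the player's coins.

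\paragraph*{Queries.}
A \emph{query} is a family $(S_w)_{w\in W}$ of nonempty subsets of $[a]$, indexed by a set $W$ of $m$ rows. To \emph{ask} it, restart the algorithm from the advice, delete the edges $\{w,(i,X_{w,i})\}$ with $w\in W$ and $i\notin S_w$ in lexicographic order of $(w,i)$, and read the output. There are at most $m(a-1)\le k$ deletions. Every row keeps an edge to the path, so the final graph is connected.

\paragraph*{The strategy.}
Let $\gamma=1+1/\lambda$, $r_1=1$, and $r_{j+1}=\lceil\gamma r_j\rceil$. The player guesses when the number of covered entries in the current row belongs to $\Gamma=\{r_1,r_2,\dots\}\cap[a]$. Since $r_1+\lambda=\gamma\lambda$ and $r_{j+1}+\lambda\le\gamma(r_j+\lambda)$, we have $r_j+\lambda\le\lambda e^{j/\lambda}$. Apply this with $j=|\Gamma|+1\le2|\Gamma|$, for which $r_j>a$, to get
\begin{equation}\label{eq:count}
 |\Gamma|\ge\frac\lambda2\ln\Bigl(1+\frac a\lambda\Bigr).
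\end{equation}

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Guessing strategy}
\begin{enumerate}
\item Choose a uniformly random set $D$ of $m-1$ \emph{decoy} rows, and uncover them entirely.
\item Process each row $v\notin D$ as follows. For $s=a,a-1,\dots,1$, let $S_v$ be the set of the $s$ positions of row $v$ that are still covered.
\begin{enumerate}
\item If $s\notin\Gamma$, uncover a uniformly random position in $S_v$.
\item If $s\in\Gamma$, draw fresh independent uniform $s$-sets $S_w\subseteq[a]$ for $w\in D$, and ask the query $(S_w)_{w\in D\cup\{v\}}$. Take the first output edge of the form $\{v,(i,x)\}$ with $i\in S_v$. Guess that $X_{v,i}=x$, and uncover $X_{v,i}$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

If the simulation never outputs such an edge, the player uses $i=\min S_v$ and $x=1$. Every edge she deletes corresponds to an uncovered entry. The strategy is thus legal for every advice string, and it makes $g=(u-m+1)|\Gamma|$ guesses. A spanning tree must contain a surviving edge at $v$, so a guess is correct whenever the algorithm answers the query correctly.

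\subsection{Hiding the Adaptive Row}

The processing of row $v$ does not use anything learned from other non-decoy rows. Once $X$, $\rho$, $D$, and $v$ are fixed, it depends only on the player's fresh random choices. We first show that these choices keep $S_v$ spread out.

\begin{lemma}\label{lem:spread}
Fix $X$, $\rho$, $D$, a row $v\notin D$, and $s\in\Gamma$. For every $s$-set $A\subseteq[a]$, the probability that $S_v=A$ when $s$ positions remain is at most $e^{2\lambda}/\binom as$.
\end{lemma}
\begin{proof}
For each $r=a,\dots,s+1$, the step taken with $r$ positions remaining must avoid $A$. Given that the earlier steps did so, this has probability $1-s/r$ if $r\notin\Gamma$, and at most $1$ if $r\in\Gamma$. Since $\prod_{r=s+1}^a(1-s/r)=1/\binom as$, the probability in question is at most
\[
 \binom as^{-1}\prod_{r\in\Gamma,\ r>s}\Bigl(1-\frac sr\Bigr)^{-1}.
\]
The $i$-th element of $\Gamma$ after $s$ is at least $\gamma^is$. Using $\gamma^\ell-1\ge\ell/\lambda$, we bound the natural logarithm of the product by
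\[
 \sum_{i\ge1}-\ln(1-\gamma^{-i})
 =\sum_{\ell\ge1}\frac1\ell\sum_{i\ge1}\gamma^{-i\ell}
 =\sum_{\ell\ge1}\frac1{\ell(\gamma^\ell-1)}
 \le\sum_{\ell\ge1}\frac\lambda{\ell^2}<2\lambda.\qedhere
\]
\end{proof}

The next lemma takes the place of the direct-product argument.

\begin{lemma}\label{lem:hide}
The strategy satisfies $\E Y\ge g/2$.
\end{lemma}
\begin{proof}
Fix $s\in\Gamma$, and let $v$ be a uniformly random row outside $D$. It suffices to show that the query asked for row $v$ at size $s$ is answered incorrectly with probability at most $1/2$.

Put $W=D\cup\{v\}$ and condition on $\omega=(X,\rho,W)$. Given $\omega$, the row $v$ is uniform in $W$. Let $\nu$ be the distribution on queries $(S_w)_{w\in W}$ in which the $S_w$ are independent uniform $s$-sets. Let $\mathcal B$ be the set of these queries that the algorithm answers incorrectly. The stream associated with a query is the same whichever member of $W$ is $v$, so $\mathcal B$ is determined by $\omega$. Write $\varepsilon(\omega)=\nu(\mathcal B)$. A query drawn from $\nu$ gives a stream that is independent of $\rho$, and so $\E_\omega\varepsilon(\omega)\le\delta$.

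For $w\in W$ and an $s$-set $A$, define
\[
 L_w(A)=\binom as\Pr[\,S_w=A\text{ when $s$ positions remain}\mid\omega,\ v=w\,].
\]
Given $v=w$, the decoy sets are fresh and uniform, so the player's query has density $L_w(S_w)$ with respect to $\nu$. Averaging over $v$, its density given $\omega$ is
\[
 L=\frac1m\sum_{w\in W}L_w(S_w).
\]
Under $\nu$, the variables $L_w(S_w)$ are independent and have mean $1$. By Lemma~\ref{lem:spread} they lie in $[0,e^{2\lambda}]$, so each has second moment at most $e^{2\lambda}$. Hence $\E_\nu(L-1)^2\le e^{2\lambda}/m$, and the Cauchy--Schwarz inequality gives
\[
 \Pr[\text{incorrect answer}\mid\omega]
 =\varepsilon(\omega)+\E_\nu\bigl[(L-1)\mathbf 1_{\mathcal B}\bigr]
 \le\varepsilon(\omega)+\sqrt{\varepsilon(\omega)\,e^{2\lambda}/m}.
\]
Now average over $\omega$. By Jensen's inequality and~\eqref{eq:params}, the result is at most $\delta+\sqrt{\delta e^{2\lambda}/m}\le\frac13+\frac16=\frac12$.
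\end{proof}

\subsection{Choice of Parameters}\label{sec:params}

\begin{theorem}\label{thm:lower}
Let $1\le k\le\sqrt n$ and $0<\delta\le1/3$. A one-pass algorithm that fails with probability at most $\delta$ on every $k$-deletion stream with a connected final graph uses $\Omega(n\log n\cdot\Phi(k,\delta))$ bits. The implied constant is absolute.
\end{theorem}
\begin{proof}
Put $y=k/t$ and choose
\[
 u=\lfloor n/2\rfloor,\qquad q=\lfloor\sqrt n/2\rfloor,\qquad
 m=36\lceil\sqrt y\,\rceil,\qquad a=\lceil k/m\rceil,\qquad\lambda=t/8.
\]
We have $m=O(n^{1/4})$ and $a\le\sqrt n$, so the first three conditions in~\eqref{eq:params} hold for large $n$. For the fourth, use $\delta=ke^{-t}$ and $e^{t/2}\ge t$:
\[
 \delta e^{2\lambda}\le\sqrt\delta\,e^{t/4}=\sqrt{ke^{-t/2}}\le\sqrt y\le m/36.
\]
Next,
\[
 \frac a\lambda\ge\frac{8y}m\ge\frac29\cdot\frac y{1+\sqrt y}\ge\frac29\bigl(\sqrt{1+y}-1\bigr).
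\]
By concavity, $\ln(1+\frac29x)\ge\frac29\ln(1+x)$ for $x\ge0$. Thus $\ln(1+a/\lambda)\ge\frac19\ln(1+y)$, and~\eqref{eq:count} gives $|\Gamma|\ge\Phi(k,\delta)/144$. Lemmas~\ref{lem:game} and~\ref{lem:hide} now yield
\[
 B\ge(u-m+1)\,|\Gamma|\,\Bigl(\frac12\log q-1\Bigr)=\Omega\bigl(n\log n\cdot\Phi(k,\delta)\bigr).\qedhere
\]
\end{proof}

Taking $k=\lfloor\sqrt n\rfloor$ and $\delta=1/3$ recovers the $\Omega(n\log^3n)$ bound of~\cite{NY19} at that failure probability.

\paragraph*{Matching bounds.}
It remains to deduce Theorem~\ref{thm:main}. Let $n^{-c}\le\delta\le1/3$. For $k\le\sqrt n$, Theorems~\ref{thm:upper} and~\ref{thm:lower} match. Throughout the range $\lfloor\sqrt n\rfloor\le k\le n^2$, we have $t=\Theta_c(\log n)$ and $\Phi(k,\delta)=\Theta_c(\log^2n)$. An algorithm for such a $k$ also handles $\lfloor\sqrt n\rfloor$ deletions, so Theorem~\ref{thm:lower} applied with that budget again matches Theorem~\ref{thm:upper}. This proves the second part.

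For fixed $\delta$, apply the second part with $c=\log(1/\delta)$, so that $n^{-c}\le\delta$ for all $n\ge2$. Then $t=\Theta_\delta(\log(1+k))$. Since $1<t=O_\delta(\sqrt k)$, we also have $\ln(1+k/t)=\Theta_\delta(\log(1+k))$. This proves the first part. All streams used in the lower bound end in a connected graph, so the proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
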